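\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[The dendriform Bohnenblust--Spitzer identity]
      {A short proof of the dendriform Bohnenblust--Spitzer identity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ebrahimi-Fard, Manchon and Patras expressed the symmetrized iterated
half-products of a dendriform algebra as sums, over permutations, of
associative products of iterated pre-Lie products. Their theorem
contains the Bohnenblust--Spitzer identity and Lam's decomposition of
time-ordered products. We prove it by one induction, whose step is a
four-line computation based on a three-term relation between the
dendriform operations. The proof starts from the axioms and is valid
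over any commutative ring.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:introd}

Integration by parts writes a product of two integrals as a sum of two
iterated integrals. The rules obeyed by the two summands were studied
by Sch\"utzenberger in the commutative case \cite{Sch}, and in general
they are the axioms of Loday's dendriform algebras \cite{Lod}. Every
Rota--Baxter algebra is dendriform \cite{Ag,E}, so that a dendriform
identity applies at once to integrals, to finite sums and to the
operators of fluctuation theory.

Ebrahimi-Fard, Manchon and Patras found an identity of this kind
\cite[Theorem~4]{EMP}, recalled as Theorem~\ref{main} below. It extends
both the Bohnenblust--Spitzer formula \cite{Spi,Rota} and Lam's
decomposition of time-ordered products \cite{Lam}. One side is visibly
symmetric in its $n$ arguments, whereas the other is built from the
records of permutations and does not look symmetric at all. The aim of
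this note is to give a simpler proof of that theorem.

We know of three earlier proofs that go beyond the case of integrals.
The original one \cite[Section~6]{EMP} (see \cite{EMP09} for the
Rota--Baxter version) splits the symmetric group according to the
letter that follows $n$. It applies the induction hypothesis to $n-1$
modified lists of arguments, and expands the outcome into seven sums,
four of which cancel after a shift of indices. Novelli and Thibon
\cite{NT} embed the free dendriform algebra in colored free
quasi-symmetric functions, compute the coefficients of a $q$-analog,
and set $q=1$. Ebrahimi-Fard and Patras \cite{EP}, working with
Rota--Baxter algebras in characteristic zero, combine an expansion in
the enveloping algebra of a pre-Lie algebra with polarization and with
a formula for the Dynkin operator.

The proof given here needs no auxiliary algebra and never modifies the
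arguments. We show that the side built from records satisfies the
obvious recursion of the symmetric side. Only the last block of each
permutation is examined, and the relation
$$
 (x*y)\succ z \;=\; x\succ(y\rhd z)+(x\succ z)\prec y
$$
produces the two halves of the required product directly, with nothing
left to cancel. The whole argument for the first identity of
Theorem~\ref{main} consists of Lemma~\ref{lem:key} and
Proposition~\ref{prop:rec}. The second identity is its mirror image.

Several ingredients have precedents. Checking the recursion on the last
letter is the strategy of Lam's second proof for iterated integrals
\cite[Appendix~A]{Lam}. He carries it out by differentiating every
block and listing the admissible insertions of a letter into a
permutation. Cutting a permutation at its greatest letter is classical,
and is used for the present purpose in \cite[Section~4]{NT}. The
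computation closest to ours is that of Menous and Patras
\cite[Section~2.3]{MP}, who express the logarithmic derivative of the
solution of Atkinson's recursion by iterated pre-Lie products. Their
proof is an induction with telescoping sums in a Rota--Baxter algebra,
and they do not derive the identity on permutations from it; see
Remark~\ref{rmk:MP}. What we add is that the cut at the greatest letter
and the relation above are enough to prove the full dendriform theorem.
None of the results just quoted is used in the proof.

\section{Operations on dendriform algebras}
\label{sect:operations}

Let $k$ be a commutative ring. A \emph{dendriform algebra} is a
$k$-module $A$ with two bilinear products $\prec$ and $\succ$ which,
together with their sum $x*y:=x\prec y+x\succ y$, satisfy
\begin{align}
 (x\prec y)\prec z &= x\prec(y*z), \label{A1}\\
 (x\succ y)\prec z &= x\succ(y\prec z), \label{A2}\\
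 (x*y)\succ z &= x\succ(y\succ z). \label{A3}
\end{align}
Adding the three axioms shows that $*$ is associative. The two
\emph{pre-Lie products} are
$$
 x\rhd y:=x\succ y-y\prec x, \qquad x\lhd y:=x\prec y-y\succ x .
$$
We shall need nothing about them beyond these definitions. As usual we
adjoin a symbol $1$, which in this note only occurs as a left factor,
with
$$
 1\succ y=1*y=y, \qquad 1\prec y=0 \qquad (y\in A).
$$

\begin{lem}\label{lem:key}
For $y,z\in A$, and for $x\in A$ or $x=1$, we have
\begin{equation}\label{key}
 (x*y)\succ z = x\succ(y\rhd z)+(x\succ z)\prec y .
\end{equation}
\end{lem}

\begin{proof}
By definition $y\succ z=y\rhd z+z\prec y$, which is the case $x=1$.
For $x\in A$, apply $x\succ(\,\cdot\,)$ to this equality, and use
(\ref{A3}) on the left and (\ref{A2}) on the last term.
\end{proof}

\section{Records of permutations and dendriform power sums}
\label{sect:records}

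Fix a family of elements $a_i\in A$ indexed by a finite totally ordered
set. A \emph{word} will be a sequence of distinct indices, and an
\emph{ordering} of a set $S$ of indices is a word using every element
of $S$. Thus $\sigma\in S_n$ is identified with the ordering
$\sigma_1\cdots\sigma_n$ of $\{1,\dots,n\}$. For a nonempty word
$w=w_1\cdots w_p$ put
\begin{align*}
 \ell(w)&:=\bigl(\cdots(a_{w_1}\rhd a_{w_2})\rhd\cdots\bigr)\rhd a_{w_p},\\
 r(w)&:=a_{w_1}\lhd\bigl(\cdots\lhd(a_{w_{p-1}}\lhd a_{w_p})\cdots\bigr),
\end{align*}
both being equal to $a_{w_1}$ when $p=1$.

A \emph{record} of $w$ is a letter greater than all the letters to its
left. Cutting $w$ just before each record gives nonempty blocks
$w=b_1\cdots b_s$. Cutting it instead just after each letter smaller
than all the letters to its right gives nonempty blocks
$w=c_1\cdots c_t$. Set
$$
 T(w):=\ell(b_1)*\cdots*\ell(b_s), \qquad U(w):=r(c_1)*\cdots*r(c_t),
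$$
and $T(\emptyset):=1$. For $\sigma\in S_n$, the elements $T(\sigma)$
and $U(\sigma)$ are those written $T_\sigma(a_1,\dots,a_n)$ and
$U_\sigma(a_1,\dots,a_n)$ in \cite{EMP}. For instance, the two ways of
cutting $41523$ are $41|523$ and $41|52|3$, so that
\begin{align*}
 T(41523)&=(a_4\rhd a_1)*\bigl((a_5\rhd a_2)\rhd a_3\bigr),\\
 U(41523)&=(a_4\lhd a_1)*(a_5\lhd a_2)*a_3 .
\end{align*}

\begin{thm}[Ebrahimi-Fard, Manchon, Patras]\label{main}
Let $A$ be a dendriform algebra, $n\ge1$ and $a_1,\dots,a_n\in A$. Then
\begin{align}
 \sum_{\sigma\in S_n}
 \bigl(\cdots(a_{\sigma_1}\succ a_{\sigma_2})\succ\cdots\bigr)\succ a_{\sigma_n}
 &=\sum_{\sigma\in S_n}T(\sigma), \label{eq:main}\\
 \sum_{\sigma\in S_n}
 a_{\sigma_1}\prec\bigl(\cdots\prec(a_{\sigma_{n-1}}\prec a_{\sigma_n})\cdots\bigr)
 &=\sum_{\sigma\in S_n}U(\sigma). \label{eq:mirror}
\end{align}
\end{thm}

The proof is in Section~\ref{sect:proof}. We first record a
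consequence.

\begin{exam}
Suppose that $k$ contains $\mathbb Q$ and that all the $a_i$ are equal
to $a$. Write $w^{(n)}$ and $\ell^{(n)}$ for the left-bracketed $n$-th
powers of $a$ with respect to $\succ$ and $\rhd$. Let
$c(i_1,\dots,i_s)$ count the $\sigma\in S_n$ whose blocks
$b_1,\dots,b_s$ have lengths $i_1,\dots,i_s$. The last block consists
of $n$ followed by any $i_s-1$ other letters, whence
$c(i_1,\dots,i_s)=\frac{(n-1)!}{(n-i_s)!}\,c(i_1,\dots,i_{s-1})$.
Dividing (\ref{eq:main}) by $n!$ we get
$$
 w^{(n)}=\sum_{\substack{i_1+\cdots+i_s=n\\ i_1,\dots,i_s>0}}
 \frac{\ell^{(i_1)}*\cdots*\ell^{(i_s)}}
      {i_1(i_1+i_2)\cdots(i_1+\cdots+i_s)} .
$$
This is the power sum expansion obtained in \cite[Section~3]{EMP} by
inverting the Dynkin operator. The counting argument is the one of
\cite[Appendix~B]{Lam}.
\end{exam}

\section{Proof of the identities in Theorem~\ref{main}}
\label{sect:proof}

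For a set $S$ of indices, let $T_S$ be the sum of $T(w)$ over all
orderings $w$ of $S$. In particular $T_\emptyset=1$. We write
$S\setminus i$ for $S\setminus\{i\}$, and the parts of a disjoint union
$I\sqcup J$ are allowed to be empty.

\begin{prop}\label{prop:rec}
For every nonempty set $S$ of indices,
\begin{equation}\label{rec}
 T_S=\sum_{i\in S}T_{S\setminus i}\succ a_i .
\end{equation}
\end{prop}

\begin{proof}
Assume (\ref{rec}) for all nonempty proper subsets of $S$. Let
$m=\max S$ and $S'=S\setminus m$. For $J\subseteq S'$, let $L_J$ be the
sum of $\ell(mv)$ over all orderings $v$ of $J$. Sorting the words $v$
by their last letter gives
\begin{equation}\label{L}
 L_\emptyset=a_m, \qquad
 L_J=\sum_{i\in J}L_{J\setminus i}\rhd a_i \quad (J\ne\emptyset).
\end{equation}
In a word $umv$ with greatest letter $m$, the last record is $m$ and
the other records are those of $u$. Hence $T(umv)=T(u)*\ell(mv)$, and
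\begin{equation}\label{cut}
 T_{K\cup\{m\}}=\sum_{I\sqcup J=K}T_I*L_J \qquad (K\subseteq S').
\end{equation}
Therefore
\begin{align*}
 \sum_{i\in S'}T_{S\setminus i}\succ a_i
 &=\sum_{I\sqcup J\sqcup\{i\}=S'}(T_I*L_J)\succ a_i
   &&\text{by (\ref{cut})}\\
 &=\sum_{I\sqcup J\sqcup\{i\}=S'}
   \Bigl(T_I\succ(L_J\rhd a_i)+(T_I\succ a_i)\prec L_J\Bigr)
   &&\text{by (\ref{key})}\\
 &=\sum_{\substack{I\sqcup J=S'\\ J\ne\emptyset}}T_I\succ L_J
   \;+\sum_{\substack{I\sqcup J=S'\\ I\ne\emptyset}}T_I\prec L_J
   &&\text{by (\ref{L}), (\ref{rec})}\\
 &=T_S-T_{S'}\succ a_m
   &&\text{by (\ref{cut}).}
\end{align*}
In the third line, $i$ has been absorbed into $J$ in the first sum and,
by the induction hypothesis, into $I$ in the second. In the fourth, the
only terms missing from $\sum T_I*L_J$ are
$T_{S'}\succ L_\emptyset=T_{S'}\succ a_m$ and $1\prec L_{S'}=0$. This
proves (\ref{rec}) for $S$, the case $S'=\emptyset$ included.
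\end{proof}

Applying (\ref{rec}) $n$ times, starting from $S=\{1,\dots,n\}$ and
ending with $T_\emptyset\succ a_i=a_i$, gives (\ref{eq:main}).

As in \cite{EMP}, the second identity follows by symmetry. The products
$x\prec^\circ y:=y\succ x$ and $x\succ^\circ y:=y\prec x$ are again
dendriform, since this reflection exchanges (\ref{A1}) with (\ref{A3})
and preserves (\ref{A2}). They satisfy $x*^\circ y=y*x$ and
$x\rhd^\circ y=y\lhd x$. Apply (\ref{eq:main}) to these products, with
the order of the indices reversed, and read every word backwards. The
left-hand side becomes that of (\ref{eq:mirror}). The records become
the letters smaller than all the letters to their right, so the
right-hand side becomes $\sum_\sigma U(\sigma)$.
Theorem~\ref{main} is proved. \qed

\begin{exam}
Here is the computation for $S=\{1,2,3\}$. We have
$T_{\{i,3\}}=a_i*a_3+a_3\rhd a_i$ for $i=1,2$, so Lemma~\ref{lem:key}
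gives
\begin{align*}
 T_{\{1,3\}}\succ a_2&=a_1\succ(a_3\rhd a_2)+(a_1\succ a_2)\prec a_3
   +(a_3\rhd a_1)\rhd a_2+a_2\prec(a_3\rhd a_1),\\
 T_{\{2,3\}}\succ a_1&=a_2\succ(a_3\rhd a_1)+(a_2\succ a_1)\prec a_3
   +(a_3\rhd a_2)\rhd a_1+a_1\prec(a_3\rhd a_2).
\end{align*}
Add $T_{\{1,2\}}\succ a_3$ and use
$T_{\{1,2\}}=a_1\succ a_2+a_2\succ a_1$. The half-products pair up, and
the total is
$$
 T_{\{1,2\}}*a_3+a_1*(a_3\rhd a_2)+a_2*(a_3\rhd a_1)
 +(a_3\rhd a_1)\rhd a_2+(a_3\rhd a_2)\rhd a_1=T_{\{1,2,3\}} .
$$
\end{exam}

\section{Rota--Baxter algebras}
\label{sect:RB}

Let $A$ be an associative algebra and $\theta\in k$. Put
$x*y:=R(x)y+xR(y)+\theta xy$, where $R$ is a linear endomorphism of
$A$. Then $R$ is a \emph{Rota--Baxter operator of weight $\theta$} if
$R(x*y)=R(x)R(y)$ for all $x,y$. In that case each of the pairs
\begin{align*}
 x\prec y&:=xR(y)+\theta xy, & x\succ y&:=R(x)y,\\
 x\prec' y&:=xR(y), & x\succ' y&:=R(x)y+\theta xy
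\end{align*}
is a dendriform structure with sum $*$ \cite{E}. Applying
(\ref{eq:main}) to the first and (\ref{eq:mirror}) to the second, we
recover the noncommutative Bohnenblust--Spitzer identities of
\cite{EMP,EMP09}.

\begin{cor}
For $a_1,\dots,a_n$ in a Rota--Baxter algebra of weight $\theta$,
\begin{align*}
 \sum_{\sigma\in S_n}
 R\bigl(\cdots R(R(a_{\sigma_1})a_{\sigma_2})\cdots a_{\sigma_{n-1}}\bigr)a_{\sigma_n}
 &=\sum_{\sigma\in S_n}T(\sigma),\\
 \sum_{\sigma\in S_n}
 a_{\sigma_1}R\bigl(a_{\sigma_2}\cdots R(a_{\sigma_{n-1}}R(a_{\sigma_n}))\cdots\bigr)
 &=\sum_{\sigma\in S_n}U'(\sigma),
\end{align*}
where $T$ is formed with $x\rhd y=[R(x),y]-\theta yx$, and $U'$ is $U$
formed with $x\lhd' y=[x,R(y)]-\theta yx$.
\end{cor}

When $R$ is an integral and $\theta=0$, this gives Lam's decomposition.
When $A$ is commutative, $x\rhd y=-\theta xy$ and it gives the
classical Bohnenblust--Spitzer formula.

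\begin{rmk}\label{rmk:MP}
The link with \cite{MP} is best seen on generating series. For $a,b$ in
a dendriform algebra, define power series in $t$ by $Y=1+Y\succ ta$ and
$L=b+L\rhd ta$. Lemma~\ref{lem:key} gives
$$
 (Y*L)\succ ta=Y\succ(L-b)+(Y-1)\prec L=Y*L-Y\succ b .
$$
So $Y*L$ solves $Z=Z\succ ta+Y\succ b$, the recursion that determines
the derivative of $Y$ when $ta$ varies in the direction $b$. In a
unital Rota--Baxter algebra, applying $R$ shows that the corresponding
derivative of the solution of $\phi=1+R(\phi\,ta)$ is $\phi\,R(L)$.
This is the formula of Menous and Patras, up to the sign convention for
the weight. Proposition~\ref{prop:rec} is a multilinear form of the
same computation, in which $a_m$ plays the part of $b$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Ag}
M.~Aguiar, \emph{Pre-Poisson algebras},
Lett. Math. Phys. \textbf{54} (2000), 263--277.

\bibitem{E}
K.~Ebrahimi-Fard, \emph{Loday-type algebras and the Rota--Baxter
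relation}, Lett. Math. Phys. \textbf{61} (2002), 139--147.

\bibitem{EMP}
K.~Ebrahimi-Fard, D.~Manchon, F.~Patras, \emph{New identities in
dendriform algebras}, J. Algebra \textbf{320} (2008), 708--727.
Numbering refers to arXiv:0705.2636.

\bibitem{EMP09}
K.~Ebrahimi-Fard, D.~Manchon, F.~Patras, \emph{A noncommutative
Bohnenblust--Spitzer identity for Rota--Baxter algebras solves
Bogoliubov's recursion}, J. Noncommut. Geom. \textbf{3} (2009),
181--222; arXiv:0705.1265.

\bibitem{EP}
K.~Ebrahimi-Fard, F.~Patras, \emph{The pre-Lie structure of the
time-ordered exponential}, Lett. Math. Phys. \textbf{104} (2014),
1281--1302; arXiv:1305.3856.

\bibitem{Lam}
C.~S.~Lam, \emph{Decomposition of time-ordered products and
path-ordered exponentials}, J. Math. Phys. \textbf{39} (1998),
5543--5558; arXiv:hep-th/9804181.

\bibitem{Lod}
J.-L.~Loday, \emph{Dialgebras}, in: Dialgebras and related operads,
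Lecture Notes in Math. \textbf{1763}, Springer, 2001, 7--66.

\bibitem{MP}
F.~Menous, F.~Patras, \emph{Logarithmic derivatives and generalized
Dynkin operators}, J. Algebraic Combin. \textbf{38} (2013), 901--913;
arXiv:1206.4990.

\bibitem{NT}
J.-C.~Novelli, J.-Y.~Thibon, \emph{A one-parameter family of dendriform
identities}, J. Combin. Theory Ser. A \textbf{116} (2009), 864--874;
arXiv:0709.3235.

\bibitem{Rota}
G.-C.~Rota, \emph{Baxter algebras and combinatorial identities I, II},
Bull. Amer. Math. Soc. \textbf{75} (1969), 325--334.

\bibitem{Sch}
M.~P.~Sch\"utzenberger, \emph{Sur une propri\'et\'e combinatoire des
alg\`ebres de Lie libres pouvant \^etre utilis\'ee dans un probl\`eme
de math\'ematiques appliqu\'ees}, S\'eminaire Dubreil--Pisot, Paris,
1958/59.

\bibitem{Spi}
F.~Spitzer, \emph{A combinatorial lemma and its application to
probability theory}, Trans. Amer. Math. Soc. \textbf{82} (1956),
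323--339.

\end{thebibliography}

\end{document}
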